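\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\On}{\mathtt{On}}
\newcommand{\Out}{\mathtt{Out}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\af}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{An Euler class approach to Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk answered Kostant's question positively for the regular simple
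highest weight modules associated with a set of simple roots and one root
in this set. We extend his theorem in two directions. First, we replace the
root by a connected subdiagram of type $A_k$ and give the complete answer in
all classical types. For a chain at the beginning of the diagram it is
positive exactly when $k\leq 3$ in types $B$ and $C$, and exactly when
$k\leq 4$ in type $D$. Second, we remove the regularity assumption and
obtain a necessary and sufficient condition in all types. The main tool
describes translations to walls through images of Euler classes.
\end{abstract}

\section{Introduction and notation}\label{s1}

Let $\g=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ be a complex
semi-simple Lie algebra. For $\g$-modules $M$ and $N$ write $\LL(M,N)$ for
the ad-finite part of $\Hom_{\CC}(M,N)$. Kostant's problem, see \cite{Jo},
asks:
\medskip

{\em When is the inclusion $U(\g)/\Ann(M)\hookrightarrow\LL(M,M)$ an
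isomorphism?}
\medskip

We call $M$ {\em positive} if it is, and {\em negative} otherwise. Let
$L(\mu)$ be the simple module with highest weight $\mu$. For
$\lambda\in\mathfrak{h}^*$ let $B_\lambda$ be the basis of the integral root
system and $W_\lambda$ its Weyl group. For $I\subset B_\lambda$ let $w_I$ be
the longest element of the parabolic subgroup $W_I$, and put
$w_0=w_{B_\lambda}$. Throughout, $\lambda$ is {\em relatively dominant}:
$(\lambda+\rho)(H_\alpha)\geq0$ for all $\alpha\in B_\lambda$.

Suppose that $\lambda$ is regular and $S\subset B_\lambda$. Gabber and Joseph
\cite{GJ} proved that $L(w_Sw_0\cdot\lambda)$ is positive. Mazorchuk
\cite[Theorem~1]{Ma} proved the same for $L(s_\alpha w_Sw_0\cdot\lambda)$,
$\alpha\in S$. K{\aa}hrstr{\"o}m \cite{Ka} then reduced the problem for
$xw_Sw_0$, $x\in W_S$, to the problem for $x$ over the Levi subalgebra.
Later progress has mostly been in type $A$. There the answer is constant on
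left cells \cite{MS}, it is known for fully commutative elements
\cite{MMM}, and several minimal negative families were found in \cite{CM}.
For the other types, \cite{KMM} relates the problem to projective functors
and treats types $B$, $C$, $D$ in rank at most four.

Our first result replaces $s_\alpha$ by $w_J$. Dynkin diagrams are numbered
as in Bourbaki.

\begin{theorem}\label{t1}
Let $\lambda$ be regular, let $J\subset S\subset B_\lambda$ with $J$
connected, and let $S'$ be the component of $S$ containing $J$. Put $k=|J|$,
$n=|S'|$ and $L=L(w_Jw_Sw_0\cdot\lambda)$. If $k=1$ or $k=n$, then $L$ is
positive. Assume $1<k<n$.
\begin{enumerate}[(a)]
\item Let $J$ be of type $A_k$ and $S'$ classical. Then $L$ is positive if
and only if, up to a diagram automorphism, $(S',J)$ occurs in this table:
\[
\begin{array}{c|l}
S' & J\\ \hline
A_n & \{1,\dots,k\}\\
B_n,\ C_n & \{1,\dots,k\},\quad k\leq3\\
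D_n & \{1,\dots,k\},\quad k\leq\min(4,n-2)\\
D_n & \{n-2,n-1\}
\end{array}
\]
\item Let $J$ not be of type $A$. Then $L$ is negative unless $S'$ is of type
$B_n$ or $C_n$. In these types $L$ is positive for $k=n-1$.
\item Let $J$ be of type $A_k$ and $S'$ exceptional. Then $L$ is negative
unless $k\leq4$ and the only node of $J$ with a neighbor in $S'\setminus J$
is an end of $J$.
\end{enumerate}
\end{theorem}

For $S'$ of type $A$ this follows from \cite{GJ,MS,CM}. In the other types it
gives new infinite families, both positive and negative.

Our second result removes the regularity assumption from
\cite[Theorem~1]{Ma}. We write $\mu(\cdot,\cdot)$ for the Kazhdan--Lusztig
$\mu$-function.

\begin{theorem}\label{t2}
Let $\lambda$ be regular or singular, $\alpha\in S\subset B_\lambda$, and
$L=L(s_\alpha w_Sw_0\cdot\lambda)$. Let $I$ be the set of roots in $S$ whose
reflections fix $w_Sw_0\cdot\lambda$, and let $\mathcal{H}$ be the
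intersection of the left and the right cell of $w_I$ in $W_S$. If
$\alpha\in I$, then $L$ is positive. If $\alpha\notin I$, then $L$ is
positive if and only if
\[
\mu(s_\alpha w_I,x)=0\quad\text{for all }x\in\mathcal{H}\setminus\{w_I\}.
\]
This condition holds if $I=\varnothing$ or $S$ is of type $A$. If $\alpha$
has a neighbor $\beta\in I$, it fails exactly when $\beta$ is the only such
neighbor, $\beta$ is isolated in $I$, and the bond between $\alpha$ and
$\beta$ is multiple. It also fails for $S$ of type $B_3$, $I=\{1\}$,
$\alpha=3$.
\end{theorem}

Theorem~\ref{t1} falls short of a classification for all connected $J$. It
leaves open $B_k\subset B_n$ and $C_k\subset C_n$ with $2\leq k\leq n-2$, and
the finitely many pairs not excluded by (c).

Sections~\ref{s2} and \ref{s3} collect the known facts we need.
Theorem~\ref{t2} is proved in Section~\ref{s4}. Section~\ref{s5} introduces
the Euler classes. Sections~\ref{s6} and \ref{s7} prove the negative and the
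positive parts of Theorem~\ref{t1}. Section~\ref{s8} applies the method to a
question from \cite{Ma}.

\section{Preliminaries about the category $\cO$}\label{s2}

By \cite{So}, a block of $\cO$ together with its projective functors depends
only on the Coxeter system of $W_\lambda$ and the stabilizer of $\lambda$. In
view of (II) below, we may assume, as in \cite{Ma}, that $\lambda$ is
integral, and we need not distinguish types $B$ and $C$. We write
$W=W_\lambda$ and $B=B_\lambda$, and denote the identity of $W$ by $1$.

Let $\cO_I$ be an integral block whose dominant weight has stabilizer $W_I$.
The simple, Verma and indecomposable projective modules of
$\cO_\varnothing$ are $L(w)$, $\Delta(w)$ and $P(w)$. We write $\On_I$
(respectively $\Out_I$) for translation to $\cO_I$ from a less (respectively
more) singular block, and put $\Out=\Out_\varnothing$. The Kazhdan--Lusztig
orders have $1$ as their minimum, and $\af$ is Lusztig's function. We use
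the following facts.

\begin{enumerate}[(I)]
\item The indecomposable projective functor $\theta_x$ with
$\theta_x\Delta(1)=P(x)$ acts as right multiplication by the
Kazhdan--Lusztig element $C_x$. We put $\theta_i=\theta_{s_i}$. One has
$\theta_xL(y)\neq0$ if and only if $x^{-1}\leq_Ly$, and
$\Ann L(y)\subset\Ann L(x)$ if and only if $x\leq_Ly$. See \cite{BG,KMM}.

\item Let $L$ be simple and let $F,G$ be projective functors. Call a map
$FL\to GL$ {\em natural} if it is the value of a natural transformation. By
\cite[Theorem~3.5]{BG}, these are the maps induced on the subquotient $L$ of
the dominant Verma module $\Delta$ by the maps $F\Delta\to G\Delta$. Let
$\delta_L(\theta)$ be the codimension of the natural maps in
$\Hom(\theta L,L)$. It is additive in $\theta$ and unchanged on passing to
the adjoint $\theta^*$. All maps $FL\to GL$ are natural if and only if
$\delta_L(G^*F)=0$. The number $\delta_L(\theta_x)$ is the multiplicity of
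the simple Harish-Chandra bimodule indexed by $x$ in
$\LL(L,L)/(U(\g)/\Ann L)$. Thus $L$ is positive if and only if
$\delta_L=0$. See \cite{KMM} and \cite[Section~2.6]{CM}; the argument there
applies to any integral block.

\item Blocks and projective functors have graded lifts compatible with the
duality \cite{BGS,St}. The module $L(z)$ occurs in $\theta_xL(y)$ only in
degrees congruent to $\ell(x)+\ell(y)+\ell(z)$ modulo $2$. A non-zero map
$\theta_xL(y)\to L(y)$ has degree at least $\af(x)$, see
\cite[Theorem~2.2]{KMM}. If $\af(x)<\af(y)$, its degree is less than
$\af(y)$, by \cite[P8]{Lu2}. (The gap in \cite{KMM} reported in \cite{KM}
concerns a result which we do not use.)

\item The center of $\cO_I$ is $C^I$, the algebra of $W_I$-invariants in the
coinvariant algebra $C$. Soergel's exact functor
$\VV:\cO_I\to C^I\text{-mod}$ is fully faithful on modules whose top and
socle are antidominant. It turns $\On$ and $\Out$ into restriction and
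induction. Applying projective functors to the antidominant simple module
and then $\VV$, one obtains all direct sums of intersection cohomologies of
Schubert varieties for the dual group. See \cite{So,Wi}.

\item Let $I\subset I'$. Let $\eu_{I,I'}$ be the product of the positive
coroots of $W_{I'}$ not belonging to $W_I$, and let $\partial_{I,I'}$ be the
relative Demazure operator. The composition
$\Id\xrightarrow{\iota}\Out_I\On_{I'}\xrightarrow{\varepsilon}\Id$ of the
adjunction maps is multiplication by $\eu_{I,I'}$. The composition
$\Id\to\On_{I'}\Out_I\xrightarrow{f}\On_{I'}\Out_I\to\Id$ is multiplication
by $\partial_{I,I'}(f)$. See \cite{ESW,Wi}.

\item Let $J=\{1,\dots,k\}$ be of type $A_k$ in $C_n$ or $D_n$. The nilpotent
orbit of $\Ann L(w_J)$ is that of a regular nilpotent element of the Levi
subalgebra. This orbit is special and has Jordan type $(k+1,k+1,1,\dots,1)$.
See \cite{BV}. Hence the Gelfand--Kirillov dimension of $L(w_J)$ is
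$4n-5$, $6n-10$ for $k=2,3$ in type $C_n$, and $2n-3$, $4n-7$, $6n-14$,
$8n-22$ for $k=1,2,3,4$ in type $D_n$.
\end{enumerate}

In classical types we use coordinates $\xi_i\in C$ such that the simple
coroots are $\xi_i-\xi_{i+1}$, together with a multiple of $\xi_n$ in type
$B_n$, or with $\xi_{n-1}+\xi_n$ in type $D_n$.

\section{The classical results}\label{s3}

For regular $\lambda$ the following statement is due to K{\aa}hrstr{\"o}m
\cite{Ka}. Let $\mathfrak{l}_S$ be the Levi subalgebra attached to $S$, with
simple modules $L_S(\nu)$ and Verma modules $\Delta_S(\nu)$.

\begin{proposition}\label{pind}
Let $x\in W_S$ and $\nu=xw_Sw_0\cdot\lambda$. Then $L(\nu)$ is parabolically
induced from $L_S(\nu)$, and it is positive if and only if $L_S(\nu)$ is.
\end{proposition}

\begin{proof}
We have $(\nu+\rho)(H_\gamma)\leq0$ for all positive roots $\gamma$ outside
$\mathfrak{l}_S$. By the BGG theorem, all simple subquotients of a module
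induced from the block of $L_S(\nu)$ have highest weights in $W_S\cdot\nu$.
So induction sends simple modules of this block to simple modules, and
$\Ind\cong\Coind$ on this block. For finite-dimensional $V$, Frobenius
reciprocity now gives
\[
\Hom_\g(\Ind N\otimes V,\Ind N')\cong\Hom_{\mathfrak{l}_S}(N\otimes V,N'),
\]
naturally in $N$ and $N'$. All Verma modules are positive
\cite[Corollary~6.4]{Jo}. Hence $L(\nu)$ is positive if and only if, for
every $V$, the image of $\Hom(\Delta(\nu)\otimes V,\Delta(\nu))$ in
$\Hom(\Delta(\nu)\otimes V,L(\nu))$ equals $\Hom(L(\nu)\otimes V,L(\nu))$.
The isomorphism above turns this into the same condition for $L_S(\nu)$.
\end{proof}

\begin{lemma}\label{ldesc}
Let $d=w_J$ and $\delta_{L(d)}(\theta_x)\neq0$. Then $x\leq_Ld$,
$x\leq_Rd$, and both descent sets of $x$ are proper subsets of $J$. In
particular, $\af(x)<\ell(d)$, and $L(x)$ has smaller Gelfand--Kirillov
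dimension than $L(d)$.
\end{lemma}

\begin{proof}
Neither $\theta_x$ nor $\theta_{x^{-1}}$ kills $L(d)$. This gives the two
inequalities and shows that both descent sets lie in $J$. Suppose that the
left descent set is $J$. Then $\theta_x$ factors through $\On_J$, and
$\On_JL(d)$ is a quotient of $\On_J\Delta(1)$. So $\theta_xL(d)$ is a
quotient of $P(x)$. Thus $x=d$, and $\Hom(\theta_xL(d),L(d))$ is spanned by
the natural map $\varepsilon$, a contradiction. The same argument applies to
$x^{-1}$.
\end{proof}

The next lemma is a version of \cite[Theorem~C(1)]{KMM} for individual
functors.

\begin{lemma}\label{lcell}
If $d=w_J$ and $y\sim_Ld$, then
$\delta_{L(d)}(\theta)\leq\delta_{L(y)}(\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}
Put $A=U(\g)/\Ann L(d)$ and $A'=\LL(L(d),L(d))$. The prime algebra $A$ has a
smallest non-zero ideal $\mathfrak{m}=\mathfrak{m}^2$. By
Lemma~\ref{ldesc}, $\mathfrak{m}$ kills all simple subquotients of $A'/A$,
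and hence $A'/A$ itself, on both sides. So $\mathfrak{m}$ is an ideal of
$A'$. The module $L(y)$ is the quotient of the $A'$-module
$\mathfrak{m}\otimes_AL(y)$ by the submodule of elements killed by
$\mathfrak{m}$. Hence the action of $A$ on $L(y)$ extends to $A'$. If
$b\in A'$ kills $L(y)$, then $b\mathfrak{m}=0$, so $b$ kills
$L(d)=\mathfrak{m}L(d)$. Thus $A'$ embeds into $\LL(L(y),L(y))$ over $A$.
\end{proof}

If the right descent set of $y$ contains $J$, then $y\geq_Lw_J$. To get
$y\sim_Lw_J$ it is then enough to compare $\af$-values, or
Gelfand--Kirillov dimensions.

\begin{corollary}\label{cgj}
The module $L(w_J)$ is positive for $J=\{1,\dots,k\}$ in type $A_n$, and for
$J=\{2,\dots,n\}$ in type $B_n$.
\end{corollary}

\begin{proof}
Take $y=w_Sw_0$, where $S=\{1,\dots,n-k\}$ in the first case and $S=\{1\}$ in
the second. Its right descent set is $J$. In the first case $y$ and $w_J$
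have the same hook shape. In the second case both have $\af$-value
$(n-1)^2$. Apply Proposition~\ref{pind} and Lemma~\ref{lcell}.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s4}

By Proposition~\ref{pind} we may assume $S=B$. Then $L=L(s\cdot\lambda)$,
where $s=s_\alpha$, and $\lambda$ has stabilizer $W_I$. If $\alpha\in I$,
then $L$ is a quotient of the dominant Verma module, so it is positive by
\cite[6.9]{Ja}. Let $\alpha\notin I$. As in \cite[Section~4]{Ma}, we use the
quotient $X$ of $\Delta(\lambda)$ of length two, with top $L(\lambda)$ in
degree $0$ and socle $L$ in degree $1$.

The indecomposable projective endofunctors $\theta^x$ of $\cO_I$ are indexed
by the longest representatives $x$ of $W_I\backslash W/W_I$. We have
$\theta^x\Delta(\lambda)=P(x\cdot\lambda)$ and $\theta^{w_I}=\Id$. By (I),
$\theta^xL(\lambda)\neq0$ if and only if $x\in\mathcal{H}$.

Let $x\notin\mathcal{H}$. Then $\theta^xL=\theta^xX$ is a quotient of
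$P(x\cdot\lambda)$. So $\Hom(\theta^xL,L)=0$ unless
$x\cdot\lambda=s\cdot\lambda$. In that case the space is spanned by the
natural map coming from
$P(s\cdot\lambda)\to\Delta(s\cdot\lambda)\subset\Delta(\lambda)$. Thus
$\delta_L(\theta^x)=0$.

Let $x\in\mathcal{H}\setminus\{w_I\}$. The quotient $\theta^xX$ of
$P(x\cdot\lambda)$ surjects onto $\theta^xL(\lambda)\neq0$, so the kernel
lives in degrees $\geq1$. This means that $\theta^xL$ lives in degrees
$\geq0$ when $L$ is placed in degree $0$. Being self-dual, $\theta^xL$ is
concentrated in degree $0$, and so it is semi-simple. Natural
transformations $\theta^x\to\Id$ have positive degree, so they vanish on
$L$. Therefore $\delta_L(\theta^x)=[\theta^xL:L]$. By adjunction this is the
multiplicity of $P(s\cdot\lambda)$ in $\theta^{x^{-1}}P(s\cdot\lambda)$.
Since $C_{sw_I}=C_sC_{w_I}$, it is the coefficient of $C_{sw_I}$ in
$C_sC_{x^{-1}}$. Thus
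\[
\delta_L(\theta^x)=\mu(sw_I,x^{-1}).
\]
As $\mathcal{H}^{-1}=\mathcal{H}$, the criterion follows.

If $I=\varnothing$, or in type $A$, we have $\mathcal{H}=\{w_I\}$. Let
$\beta\in I$ be a neighbor of $\alpha$ and put $t=s_\beta$. Then $t$ is a
left descent of every $x\in\mathcal{H}$, but not of $sw_I$. By
\cite[(2.3.e)]{KL}, the condition fails if and only if
$tsw_I\in\mathcal{H}$. The element $tsw_I$ has all of $I$ among its left
descents exactly when $I\setminus\{\beta\}$ is orthogonal to $\alpha$ and
$\beta$. It then equals $tst\,w_{I\setminus\{\beta\}}$, which lies in
$\mathcal{H}$ exactly when the bond is multiple.

Finally, in type $B_3$ with $I=\{1\}$, the element $x=s_1s_2s_3s_2s_1$ lies
in $\mathcal{H}$, and $C_x=C_{s_1}C_{s_2s_3s_2}C_{s_1}$. So $C_xC_{s_3}$
contains $C_{s_1}C_{s_2s_3}C_{s_1}$, which contains $C_{s_1s_3}$. Hence
$\mu(s_1s_3,x)\neq0$. \qed

\section{Euler classes}\label{s5}

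Fix $K\subset B$. Let $M\in\cO_I$ with $I\subset K$, and let $\nu$ be the
dominant weight of the block. Denote by $\pi M=\pi_KM$ the sum of the weight
spaces of $M$ with weights in $\nu+\mathbb{Z}K$. This is a Serre quotient
functor onto a block of $\cO$ for $\mathfrak{l}_K$. It is represented by the
sum $Q$ of the projective covers of the modules $L(a\cdot\nu)$, $a\in W_K$.
A {\em $K$-functor} is a sum of summands of compositions of translations
between the blocks $\cO_I$, $I\subset K$. The functor $\pi$ commutes with
$K$-functors and with the action of the center. Note that polynomials act on
$\pi M$ through the coinvariant algebra of $W_K$.

We call $M$ {\em $K$-tight} if $\pi$ kills no simple submodule and no simple
quotient of $M$. Like any Serre quotient functor, $\pi$ is fully faithful on
such modules. If $w\in W_K$ and $F$ is a $K$-functor, then $FL(w)$ is
$K$-tight.

\begin{lemma}\label{lwall}
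Let $I\subset B$, $I_0=I\cap K$ and $\eu=\eu_{I_0,I}$. Let
$X,Y\in\cO_{I_0}$ be $K$-tight. Then $\pi\iota_X$ is surjective,
$\pi\varepsilon_X$ is injective, and
$\pi\Out_{I_0}\On_IX\cong\eu\,\pi X$. Moreover,
\[
\Hom(\On_IX,\On_IY)\cong\Hom(\eu\,\pi X,\eu\,\pi Y),
\]
with $\On_If$ corresponding to the restriction of $\pi f$. In particular,
$\On_IX$ is zero, or simple, if $\eu\,\pi X$ is.
\end{lemma}

\begin{proof}
Put $\theta=\Out_{I_0}\On_I$. The module $Q$ has a flag of Verma modules
$\Delta(a\cdot\nu)$, $a\in W_K$. Its socle is antidominant, so $\iota_Q$ is
injective. Since $W_K\cap W_I=W_{I_0}$, the only Verma subquotient of
$\theta\Delta(a\cdot\nu)$ which survives $\pi$ is $\Delta(a\cdot\nu)$. Hence
$\pi\iota_Q$ is bijective. As $X$ is a quotient of a sum of copies of $Q$,
the map $\pi\iota_X$ is surjective. Dually, $\pi\varepsilon_X$ is injective.
By (V), $\pi\theta X\cong\eu\,\pi X$.

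The bijectivity of $\pi\iota_Q$ also shows that $\On_I$ identifies
$\mathrm{End}(Q)$ with $\mathrm{End}(\On_IQ)$. So
$\pi\Out_{I_0}=\Hom(\On_IQ,-)$ is a Serre quotient functor from $\cO_I$ onto
the same Levi block. The module $\On_IX$ is a quotient of a sum of copies of
$\On_IQ$, and the dual statement holds too. Thus it is tight for this
functor, and the remaining claims follow.
\end{proof}

Geometrically, $\eu$ is the Euler class of a vector bundle on a flag variety
of the Levi subgroup. Part (a) of the next statement is close to the
argument in \cite[Section~3]{CM}.

\begin{proposition}\label{pcrit}
Let $L=L(w)$ with $w\in W_K$.
\begin{enumerate}[(a)]
\item For $x\in W_K$ we have
$\delta_L(\theta_x)=\delta_{\pi L}(\theta_x)$.
\item Let $I$, $I_0$ and $\eu$ be as above, and let $F,G$ be $K$-functors to
$\cO_{I_0}$. If all maps $\On_IFL\to\On_IGL$ are natural, then the
restriction
\[
\Hom(\pi FL,\pi GL)\to\Hom(\eu\,\pi FL,\eu\,\pi GL)
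\]
is surjective. The converse holds if $\pi L$ is positive.
\item If $L$ is positive and $\eu\,\pi FL\cong\eu\,\pi GL\neq0$, then $FL$
and $GL$ have a common indecomposable summand.
\end{enumerate}
\end{proposition}

\begin{proof}
The modules $F\Delta(1)$ and $G\Delta(1)$ are sums of summands of $Q$. Both
$\pi$ and $\On_I$ are fully faithful on such modules. By (II), $\pi$
identifies the natural maps $FL\to GL$ with the natural maps for
$\mathfrak{l}_K$. Also, the natural maps $\On_IFL\to\On_IGL$ are exactly the
$\On_If$ with $f$ natural. Now (a) follows from tightness, and (b) from
Lemma~\ref{lwall}. For (c), lift the isomorphism and its inverse by (b). The
composition of the lifts is not nilpotent, so Fitting's lemma applies.
\end{proof}

We also need to move a wall along a chain of type $A$. Let $m\geq2$, and let
the nodes $i,\dots,i+m-1$ form such a chain. Put
\[
I=\{i,\dots,i+m-2\},\quad I'=\{i+1,\dots,i+m-1\},\quad
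F=\On_{I'}\Out_{I\cap I'}.
\]
A fixed set of nodes not adjacent to the chain may be added to all walls.

\begin{lemma}\label{lmove}
The functor $F$ is an equivalence between the subcategories of $\cO_I$ and
$\cO_{I'}$ killed by $\On_{I\cup I'}$. On these subcategories it takes the
action of $\xi_{i+m}$ to the action of $\xi_i$.
\end{lemma}

\begin{proof}
By the usual $\mathfrak{sl}_2$-relation in the Hecke algebra, each of $F^*F$
and $FF^*$ is the sum of the identity and a functor which factors through
$\On_{I\cup I'}$. This gives the equivalence. By (V), the composition
$\Id\to F^*F\to F^*F\to\Id$ with $f(\xi_i)$ inserted in the middle is, up to
a fixed non-zero scalar,
\[
\sum_{j=i}^{i+m-1}f(\xi_j)\prod_{l\neq j}\frac{\xi_{i+m}-\xi_l}{\xi_j-\xi_l},
\]
where $l$ runs over $i,\dots,i+m-1$. For $\deg f\leq1$ this is
$f(\xi_{i+m})$. Writing $\xi_i=F(h)$ on $FM$, we get $h=\xi_{i+m}$.
\end{proof}

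Suppose that the chain continues up to the node $r-1$, and that $M\in\cO_I$
is killed by
\begin{equation}\label{emove}
\On_{I\cup\{j\}}\ \text{ for } i+m-1\leq j<r,\qquad
\xi_j\ \text{ for } i+m\leq j\leq r.
\end{equation}
Translations at non-adjacent nodes commute, so $FM$ satisfies \eqref{emove}
with $i+1$ in place of $i$. Hence we can iterate $F$ until the wall ends at
the node $r-1$. We call this {\em moving} $M$. At each step $\xi_i$ kills
$FM$. Therefore moving takes the action of the elementary symmetric
polynomials in $\xi_i,\dots,\xi_{i+m-1}$ to the action of those in
$\xi_{r-m+1},\dots,\xi_r$.

\section{Proof of Theorem~\ref{t1}: the negative cases}\label{s6}

By Proposition~\ref{pind} we may assume $S=S'=B$. From now on $d=w_J$ and
$L=L(d)$. The module $\pi_JL$ is a simple Verma module, so (IV) applies to
the modules $\pi_JFL$, where $F$ is a $J$-functor, and to their images under
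central elements. We write $h_j$ for complete symmetric polynomials.

\begin{lemma}\label{lneg1}
Let $s\notin J$ be adjacent to $t\in J$. If $W_J/W_{J\setminus\{t\}}$ has two
elements of the same length, then $L$ is negative.
\end{lemma}

\begin{proof}
Take $K=J$ and $I=(J\setminus\{t\})\cup\{s\}$. The relevant flag variety $Y$
has Picard rank one, and $\eu$ is a non-zero multiple of its ample class.
Let $m$ be the smallest dimension in which $Y$ has two Schubert varieties
$Z\neq Z'$. Both have Poincar\'e polynomial $1+q+\dots+q^m$. So they are
rationally smooth \cite{Ca}, and $H^*(Z)$, $H^*(Z')$ are their intersection
cohomologies. These modules are indecomposable and non-isomorphic. However,
\[
\eu H^*(Z)\cong H^*(Y)/H^{\geq2m}(Y)\cong\eu H^*(Z').
\]
Apply Proposition~\ref{pcrit}(c).
\end{proof}

The quotient $W_J/W_{J\setminus\{t\}}$ is a chain only if $J$ has rank at
most two, or $t$ is an end of $A_k$, or $t$ is the first node of $B_k$ or
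$C_k$.

\begin{lemma}\label{lneg2}
Let $J$ be of type $A_k$, $k\geq2$, or $B_2$. If both ends of $J$ have
neighbors outside $J$, then $L$ is negative.
\end{lemma}

\begin{proof}
Take $K=J$, and let $I$ consist of two such neighbors and the interior nodes
of $J$. Then $\eu$ is proportional to the product of the two fundamental
classes. In type $B_2$ it is non-zero on both Schubert surfaces. Both images
are then the trivial module, and Proposition~\ref{pcrit}(c) applies.

In type $A_k$, the flag variety parametrizes a line in a hyperplane in
$\CC^{k+1}$, and $\eu=\xi\eta$ for the two generators $\xi,\eta$ of its
cohomology. The two Schubert divisors are smooth, with cohomology
\[
G=\CC[\xi,\eta]/(\xi^k,h_k),\qquad G'=\CC[\xi,\eta]/(\eta^k,h_k).
\]
From $h_k=\xi^k+\eta h_{k-1}$ and the symmetric identity we get
\[
\eu G\cong\CC[\xi,\eta]/(\xi^{k-1},h_{k-1}),\qquad
\eu G'\cong\CC[\xi,\eta]/(\eta^{k-1},h_{k-1}).
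\]
The top degree of $\eu G'$ is $2k-4$, so $1\mapsto\eta^{k-2}$ defines a map
$\eu G\to\eu G'$. A homogeneous lift $G\to G'$ would also send $1$ to
$\eta^{k-2}$. But $\xi^k\eta^{k-2}=-\xi^{k-1}\eta^{k-1}\neq0$ in $G'$, so
there is no lift. Apply Proposition~\ref{pcrit}(b).
\end{proof}

\begin{lemma}\label{lneg3}
Let $J=\{1,\dots,k\}$. Then $L$ is negative in type $B_n$ for
$4\leq k\leq n-1$, and in type $D_n$ for $5\leq k\leq n-2$.
\end{lemma}

\begin{proof}
Put $(r,p)=(n,1)$ in type $B$ and $(r,p)=(n-1,2)$ in type $D$, so that
$k\geq p+3$. The nodes $1,\dots,k-2$ are added to all walls below and
omitted from the notation. For the wall $\{k\}$ the flag variety of $J$ is
$\mathrm{Gr}(2,k+1)$. Its cohomology is generated by $c_1=\xi+\eta$ and
$c_2=\xi\eta$, where $(\xi,\eta)=(\xi_k,\xi_{k+1})$. Consider
\[
G=\CC[c_1,c_2]/(h_{p+2},h_{p+3}),\qquad
G'=\CC[\xi,\eta]/(\xi^{p+1},h_{p+3}).
\]
Here $G=H^*(\mathrm{Gr}(2,p+3))$. The module $G'$ is the cohomology of the
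variety of pairs $l\subset U\subset\CC^{p+4}$ with $\dim l=1$, $\dim U=2$ and
$l\subset\CC^{p+1}$. By the decomposition theorem and (IV), $G=\VV\pi_JX$ and
$G'=\VV\pi_JY$, where $X,Y\in\cO_{\{k\}}$ are obtained from $L$ by
$J$-functors.

Passing to the image of $c_2$ lowers all indices in both presentations by
one. Hence $c_2^pG\cong H^*(\mathbb{P}^2)$ and
$c_2^pG'\cong\CC[\xi,\eta]/(\xi,\eta^3)$, and so
\begin{equation}\label{eiso}
c_1c_2^pG\cong\CC[c_1,c_2]/(c_1^2,c_2)\cong c_1c_2^pG'.
\end{equation}
The modules $G$ and $c_2G$ are cyclic. The element $c_2^{p+1}$ kills $G'$ but
not $G$.

Put $K=\{1,\dots,r-1\}$ and $I=\{r-1,\dots,n\}$. On $\pi_K$, the Euler class
$\eu$ acts as a non-zero multiple of $u_1u_2^p$, where
$u_1=\xi_{r-1}+\xi_r$ and $u_2=\xi_{r-1}\xi_r$. If $r=k+1$, the claim follows
from \eqref{eiso} and Proposition~\ref{pcrit}(c).

Let $r>k+1$. By Lemma~\ref{lwall}, the modules $\On_{\{k,k+1\}}X$ and
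$\On_{\{k,k+1\}}Y$ correspond to $c_2G$ and $c_2G'$. They satisfy
\eqref{emove}. Move them to modules $M$ and $M'$ on the wall $\{r-2,r-1\}$.
The elementary symmetric polynomials $\sigma_1,\sigma_2,\sigma_3$ in
$\xi_{r-2},\xi_{r-1},\xi_r$ now act as $c_1,c_2,0$. So $M$ is
indecomposable, $\sigma_2^p$ kills $M'$ but not $M$, and
\[
\sigma_1\sigma_2^{p-1}M\cong\sigma_1\sigma_2^{p-1}M'\neq0
\]
by \eqref{eiso}. Since $\xi_{r-2}u_2=\sigma_3$ acts as zero, we have
\[
u_1u_2^p\,\Out_{\{r-1\}}M=u_2\,\Out_{\{r-1\}}(\sigma_1\sigma_2^{p-1}M),
\]
and similarly for $M'$. These two modules are isomorphic. They are non-zero
because $u_2=\xi_{r-2}^2-\sigma_1\xi_{r-2}+\sigma_2$, while
$1,\xi_{r-2},\xi_{r-2}^2$ is a basis of the Frobenius extension.

If $L$ were positive, then $\Out_{\{r-1\}}M$ and $\Out_{\{r-1\}}M'$ would
have a common summand by Proposition~\ref{pcrit}(c). Translating back, $M$
would be a summand of $(M')^{\oplus3}$. This contradicts the action of
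$\sigma_2^p$.
\end{proof}

Inspection of the Dynkin diagrams shows that these three lemmas give all the
negative statements of Theorem~\ref{t1}, except for $J=\{4,\dots,8\}$ in
$E_8$. That case follows from Lemma~\ref{lneg3} for $D_7\subset E_8$ and
Proposition~\ref{pcrit}(a).

\section{Proof of Theorem~\ref{t1}: the positive cases}\label{s7}

The case $k=1$ is contained in Theorem~\ref{t2}, and for $k=n$ the module $L$
is a Verma module. Corollary~\ref{cgj} gives the first row of the table and
the last claim in (b). For the other rows we transfer information from type
$A$, using that Proposition~\ref{pcrit}(b) sees the ambient algebra only
through $\eu$.

\begin{lemma}\label{ltransfer}
Let $k<r$, and let $L'=L(w_{\{1,\dots,k\}})$ over $\mathfrak{sl}_r$. For all
projective endofunctors $F,G$ and $j=1,2$, the restriction
\[
\Hom(FL',GL')\to\Hom(\xi_r^jFL',\xi_r^jGL')
\]
is surjective.
\end{lemma}

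\begin{proof}
For $j=1$ apply Corollary~\ref{cgj} and Proposition~\ref{pcrit}(b) to
$\mathfrak{sl}_{r+1}$, with $K=\{1,\dots,r-1\}$ and $I=\{r\}$.

For $j=2$ we work in $\mathfrak{sl}_{r+2}$. Put $m=r+3-k$,
$S=\{1,\dots,m-1\}$, $y=s_1s_{m-1}w_Sw_0$ and
$d'=w_{\{1,\dots,k\}}s_{r+1}$. The elements $y$ and $d'$ have the same right
descents and the same shape $(m-2,2,1^{k-1})$, so $y\sim_Ld'$. The module
$\On_{\{r+1\}}L(y)$ has highest weight $s_1w_Sw_0\cdot\lambda$ for a singular
$\lambda$. It is positive by Theorem~\ref{t2}. By Lemma~\ref{lcell}, applied
to the functors $\Out\,\theta\,\On_{\{r+1\}}$, so is $\On_{\{r+1\}}L(d')$.
Now use Proposition~\ref{pcrit}(b) with $K=B\setminus\{r\}$ and
$I=\{r,r+1\}$. The class $\eu=(\xi_r-\xi_{r+1})(\xi_r-\xi_{r+2})$ acts on
$\pi_K$ as $\xi_r^2$.
\end{proof}

We write elements of $W$ as signed permutations $(x(1),\dots,x(n))$, with
bars for signs and with the order $1<\dots<n<\bar n<\dots<\bar1$. Put
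$\delta(x)=\delta_L(\theta_x)$ and $g=(\bar2,\bar1,3,\dots,n)$. Note that
$g=w_Sw_0$ for $S=B\setminus\{2\}$.

\begin{proposition}\label{pB}
In type $B_n$, $n\geq3$, the module $L$ is positive for $J=\{1,2\}$.
\end{proposition}

\begin{proof}
Put $K=B\setminus\{n\}$. By Proposition~\ref{pcrit}, Corollary~\ref{cgj} and
Lemma~\ref{ltransfer} with $j=1$, the function $\delta$ vanishes on
$W_K\cup W_Ks_nW_K$. So an element $x$ with $\delta(x)\neq0$ has at least two
barred entries. By Lemma~\ref{ldesc}, each descent set of $x$ is a proper
subset of $J$, which forces $x=g$. But $L(g)$ has Gelfand--Kirillov dimension
$4n-5$, the same as $L$. This contradicts Lemma~\ref{ldesc}.
\end{proof}

The longest argument is needed for type $D_n$, $n\geq5$, and $J=\{1,2,3\}$.
We fix this setting for the next three lemmas, and put
$K=\{1,\dots,n-2\}$. We will use two observations.

First, let $w$ have right descents at $i$ and $i+1$, two nodes of a chain of
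type $A$. Then $\On_{\{i+1\}}\theta_iL(w)$ lives in degrees $-1,0,1$. Its
extreme components are copies of $\On_{\{i+1\}}L(w)$, and
$\xi_i=-(\xi_{i+1}+\xi_{i+2})$ maps the lower one onto the upper one. These
components are its top and its socle. Indeed, the module is self-dual, and
it is a quotient of $\On_{\{i+1\}}\theta_iP(w)$, which is a sum of copies of
one indecomposable projective module.

Second, put $w'=ds_4\cdots s_{n-2}$. The module $\On_{\{3\}}L$ satisfies
\eqref{emove}, and moving it gives
$\theta_{n-2}\cdots\theta_3L\cong\theta_{n-2}L(w')$. This module is killed by
$\xi_{n-1}^2$, which is the Euler class for $K$ and $I=\{n-1,n\}$. So
Lemma~\ref{lwall} gives
\begin{equation}\label{ezero}
\theta_n\theta_{n-1}\theta_{n-2}\cdots\theta_3L=0.
\end{equation}

\begin{lemma}\label{lD1}
Let $\delta(x)\neq0$. Then either $x=g$, or $n=5$ and, up to the diagram
automorphism, $x=ux_0v$, where
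\[
x_0=s_3s_2s_1s_4s_3s_5s_2s_3,\quad u\in\{1,s_2,s_1s_2\},\quad
v\in\{1,s_2,s_2s_1\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{ldesc}, the entries $x(4)<\dots<x(n-1)$ are unbarred and
smaller than $|x(n)|$. The same holds for $x^{-1}$. Call $i<n$ a {\em flip}
if $x(i)$ is barred and different from $\bar n$. A flip satisfies $i\leq3$
and $|x(i)|\leq3$.

If there is no flip, then $x$ lies in one of the two parabolic subgroups of
type $A_{n-1}$. Then $\delta(x)=0$ by Corollary~\ref{cgj} and
Proposition~\ref{pcrit}(a). If $|x(n)|=n$ and there is one flip, then
$x\in W_Ks_{n-1}s_nW_K$. Then $\delta(x)=0$ by Proposition~\ref{pcrit}(b) and
Lemma~\ref{ltransfer} with $j=2$.

If $|x(n)|<n$, then the values $4,\dots,n-1$ and one of $n,\bar n$ occur, in
this order, among the first three entries. A flip then forces $n=5$. Up to
the diagram automorphism, $x$ is determined by the position and the value of
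the flip. These are the nine elements $ux_0v$, where
$x_0=(4,5,\bar3,1,\bar2)$.

It remains to consider $|x(n)|=n$ with at least two flips. If $3$ is a flip,
then $x^{-1}$ has a reduced expression which begins with
$s_3\cdots s_{n-2}s_{n-1}s_n$. This is excluded by \eqref{ezero}, and the
same applies to $x^{-1}$. So $x$ is one of $g$, $gs_1$, $gs_3$, $gs_1s_3$.
Lemma~\ref{ldesc} excludes the last three. Indeed, $gs_1s_3$ has descent set
$J$. The element $gs_1$ has a reduced expression containing the longest
element of the subgroup $D_3$, so $\af(gs_1)\geq6$. Finally, by
Proposition~\ref{pind}, $L(gs_3)$ has Gelfand--Kirillov dimension
$(4n-7)+(2n-7)=6n-14$, the same as $L$.
\end{proof}

\begin{lemma}\label{lD2}
For $n=5$ we have $\delta(ux_0v)=0$ for all $u$ and $v$ as above.
\end{lemma}

\begin{proof}
Put $x=ux_0v$. We compute $\pi_J$ by applying Lemma~\ref{lwall} successively
at the nodes $4$ and $5$. On $\pi_J$, the walls $\{4\}$ and $\{5\}$ give the
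class $\xi_4$, and the walls $\{3,4\}$ and $\{3,5\}$ give $\xi_3\xi_4$.

Let $x\neq x_0$. Inversion followed by the diagram automorphism fixes $x_0$,
so we may assume $v\neq1$. Put $v'=s_2s_3$ or $s_2s_3s_1$, according as
$v=s_2$ or $s_2s_1$. If $u=1$, then
$x=s_3s_2s_1\cdot s_4\cdot w_{\{3,5\}}\cdot v'$. We have
\[
\pi_J\theta_{w_{\{3,5\}}}\theta_4\theta_1\theta_2\theta_3L\cong
\theta_3(\xi_3\xi_4^2\,\pi_J\theta_1\theta_2\theta_3L)=0,
\]
because $\xi_4^2$ kills $\theta_3L$ and commutes with $\theta_1$ and
$\theta_2$. If $u\neq1$, then $\theta_{x^{-1}}$ is a summand of
$\theta_a\theta_{w_{\{3,4\}}}\theta_{w_{\{3,5\}}}\theta_{v'^{-1}}$ for some
$a\in W_J$. The class $(\xi_3\xi_4)^2$ kills $\theta_{v'^{-1}}L$ for the same
reason. In both cases $\Hom(\theta_xL,L)=0$.

The space $\Hom(\theta_{x_0}L,L)$ is a summand of
$\Hom(\theta_5\theta_3\theta_4X,Y)$, where $X=\theta_2\theta_3L$ and
$Y=\theta_1X$. We show that the latter space is spanned by one natural map.
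With $(\xi,\eta,\zeta)=(\xi_4,\xi_3,\xi_1)$ and $\omega=\zeta+\xi+\eta$, we
have
\[
G=\VV\pi_JX=\CC[\xi,\eta]/(\xi^2,\eta^2+\xi\eta),\qquad
G'=\VV\pi_JY=G[\zeta]/(\zeta\omega).
\]
By Lemma~\ref{lwall}, $\VV\pi_J\theta_5\theta_3\theta_4X$ is the image of
$\xi\otimes\xi$ on $C\otimes_{C^{\{3\}}}G$. So a map
$\theta_5\theta_3\theta_4X\to Y$ is determined by a $C^{\{3\}}$-linear map
$f:G\to G'$ whose $C$-linear extension kills the kernel of $\xi\otimes\xi$.
The image of $f$ lies in $\xi G'$, since the original map factors through
$\varepsilon:\theta_5Y\to Y$.

That kernel contains $1\otimes\xi$ and $\eta\otimes1$. Hence $f(\xi)=0$ and
$\eta f(1)=0$. As $1$ and $\xi$ generate $G$ over $C^{\{3\}}$, the map $f$ is
determined by $f(1)$. Moreover, $\zeta f(1)=0$, so
$f(1)\in\omega G\cap\xi G'=\omega\xi G$. Together with $\eta f(1)=0$, this
gives $f(1)\in\CC\,\omega\xi\eta$.

Over $C^{\{3\}}$ we have $G=C^{\{3\}}\cdot1\oplus\CC\eta$. Define a
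$C^{\{3\}}$-linear map $\gamma:G\to G'$ by $\gamma(1)=0$ and
$\gamma(\eta)=\omega\eta$. It corresponds to a map $\theta_3X\to Y$, which is
natural by Proposition~\ref{pcrit}(a). Composing with the counits for
$\theta_4$ and $\theta_5$ gives a natural map with
$f(1)=\xi\gamma(\xi)=-\omega\xi\eta\neq0$.
\end{proof}

\begin{lemma}\label{lD3}
We have $\delta(g)=0$.
\end{lemma}

\begin{proof}
Put $I=\{n-3,n-1,n\}$ and
$\Psi=(\theta_{n-3}\cdots\theta_1)(\theta_n\theta_{n-1}\cdots\theta_2)$. We
have the reduced product $g=us_{n-2}u^{-1}$, where
$u=(s_2\cdots s_n)(s_1\cdots s_{n-3})$. So $\theta_g$ is a summand of
$\Psi^*\theta_{n-2}\Psi$.

{\em Step 1: the module $\Psi L$.} Move $\On_{\{3\}}\theta_2L$ to a module
$M$ on the wall $\{n-2\}$. By the first observation,
$\xi_{n-2}+\xi_{n-1}$ maps $M$ onto its socle $\On_{\{n-2\}}L(w')$, and
$\xi_{n-2}\xi_{n-1}$ kills $M$. Hence
\[
\xi_{n-1}^2\Out M\cong\xi_{n-1}\theta_{n-2}L(w')\cong L(w').
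\]
By Lemma~\ref{lwall},
$\On_{\{n-1,n\}}\theta_{n-2}\cdots\theta_2L\cong\On_{\{n-1,n\}}L(y)$, where
$y=w's_{n-1}s_n$. The right descents of $y$ are $1,2,n-1,n$.

Now move $\On_{\{2,n-1,n\}}\theta_1L(y)$ to a module $N\in\cO_I$. Then
$\Psi L=\Out N$. By the first observation, $N$ lives in degrees $-1,0,1$. Its
extreme components are its top and socle, and both are isomorphic to one
simple module $N_0$. On $N$ we have
\begin{equation}\label{ecenter}
\xi_1=-(\xi_{n-3}+\xi_{n-2})\neq0.
\end{equation}
The module $N_0$ is obtained from $L$ by the same functor as $N$, with
$\theta_1$ omitted. The maps $N\to N_0$ and $N_0\to N$ come from the
adjunction maps of $\theta_1$, so they are natural.

{\em Step 2: the subgroup of type $D_4$.} Let $W'$ be generated by
$s_{n-3},\dots,s_n$. We claim that $\theta_v\Psi L=0$ if $v\in W'$ and
$\af(v)\geq6$. Let $\theta_x$ be a summand of $\theta_v\Psi$. Then
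$\af(x)\geq6$, and $x(1)\in\{1,2,3\}$ by the form of the word for $u$. If
$\theta_xL\neq0$, then $x\sim_Rd$, so $x$ has left descents $1,2,3$. This is
incompatible with $x(1)\in\{1,2,3\}$, and the claim follows.

In type $D_4$ the $\af$-value which follows $\af(w_I)=3$ is $6$. The
intersection of the left and the right cell of $w_I$ is
$\{w_I,w_Is_{n-2}w_I\}$, and its asymptotic ring is the group ring of
$\mathbb{Z}/2$, see \cite{Lu1}. Let $\tau$ be the indecomposable endofunctor
of $\cO_I$ indexed by $w_Is_{n-2}w_I$. By the claim, all indecomposable
endofunctors of $\cO_I$ indexed by $W'$, other than $\Id$ and $\tau$, kill
$N$. On the Serre subcategory which they kill, $\tau$ is an involutive
equivalence.

{\em Step 3: $\tau N\not\cong N$.} Put
$E=\On_{\{n-2,n-1\}}\Out_{\{n-1\}}$ and write
$(a,b,c,c')=(\xi_{n-3},\dots,\xi_n)$. By (V), the composition
$\Id\to E^*E\to\Id$ is obtained by applying the Demazure operators of
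$s_{n-3}$ and $s_n$ to $(b-c)(b-c')$. The result is $\pm2$. So $N$ is a
summand of $E^*EN$, and $\xi_1$ does not kill $EN$.

The composition $\Id\to EE^*\to EE^*\to\Id$ with $f\in C^I$ inserted is
\[
\partial_{\{n-1\},\{n-2,n-1\}}\big(f\,(a-b)(\sigma-b)\big),\qquad
\sigma=b+c+c'.
\]
Up to a fixed sign, this operator sends $1,b,b^2,b^3$ to $0,0,1,\sigma$.
So the result is $\pm1$ for $f=1$, and $0$ for $f=a+b$.

Suppose that $\tau N\cong N$. By Step~2, $E^*EN$ is then a sum of copies of
$N$. By \eqref{ecenter} it is killed by $f=\xi_1+a+b$. Inserting this $f$
shows that $\xi_1$ kills $EN$, a contradiction.

{\em Step 4.} The functor $\On_I\theta_{n-2}\Out$ is a sum of copies of $\Id$
and $\tau$. So it suffices to show that all homogeneous maps $N\to N$ and
$\tau N\to N$ are natural. Since $\ell(w_Is_{n-2}w_I)-\ell(w_I)=4$, they have
even degree by (III), hence degree $0$ or $2$. The endomorphisms of $N$ are
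therefore spanned by $1$ and $\xi_1$. A non-zero map $\tau N\to N$ of degree
$0$ would be an isomorphism, contrary to Step~3. A map of degree $2$ factors
as
\[
\tau N\to\tau N_0\to N_0\to N.
\]
The outer maps are natural by Step~1. The middle map involves only functors
$\theta_x$ with $x$ in the parabolic subgroup without $s_1$. In particular,
$x\neq g$, so this map is natural by Lemmas~\ref{lD1} and \ref{lD2}.
\end{proof}

Thus $L$ is positive for $J=\{1,2,3\}$ in type $D_n$, $n\geq5$.

\begin{proposition}\label{pup}
The module $L$ is positive for $J=\{1,\dots,k\}$ with $k=3<n$ in type $B_n$,
and with $k\in\{2,4\}$, $k\leq n-2$, in type $D_n$.
\end{proposition}

\begin{proof}
Put $S=B\setminus\{1\}$ and $y=w_{\{2,\dots,k\}}w_Sw_0$. The module $L(y)$ is
positive by Proposition~\ref{pind} and the case $k-1$, which has already
been treated. The right descent set of $y$ is $J$. Parabolic induction from
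$\mathfrak{l}_S$ raises the Gelfand--Kirillov dimension by $2n-1$ in type $B$
and by $2n-2$ in type $D$. So (VI) shows that $L(y)$ and $L$ have the same
Gelfand--Kirillov dimension. Hence $y\sim_Ld$, and Lemma~\ref{lcell} applies.
\end{proof}

\begin{proposition}\label{pfork}
In type $D_n$ the module $L$ is positive for $J=\{n-2,n-1\}$.
\end{proposition}

\begin{proof}
For $n=4$ this is Proposition~\ref{pup}, up to triality. Let $n\geq5$ and
rename the last five nodes $1,\dots,5$, so that $J=\{3,4\}$. Suppose that
$\delta(x)\neq0$. By Lemma~\ref{ldesc}, $\af(x)\leq2$, and $x$ has a single
descent on each side, lying in $J$. By the case $n=4$ and
Proposition~\ref{pcrit}(a), $x$ does not lie in the subgroup generated by
$s_2,\dots,s_5$. Elements with $\af$-value $1$ are paths in the diagram, so
$\af(x)=2$. In particular, $x$ is fully commutative.

Remove right descents from $x$ as long as they are unique. The removed nodes
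form a path, and the process stops at two further neighbors of the last node
of this path. Hence the left cell of $x$ contains one of
\[
s_4s_5s_3,\qquad s_2s_4s_3,\qquad s_2s_5s_3,\qquad s_2s_5s_3s_4.
\]
The same holds for $x^{-1}$. The first element lies in one two-sided cell,
and the other three lie in another. The corresponding families are
singletons \cite{Lu1}, so in these two-sided cells each left cell meets each
right cell in one element. Therefore, up to inversion, $x$ is
$x_0=s_3s_2s_4s_1s_3s_2s_5s_3$ or $x_0s_4$.

Lemma~\ref{lwall}, with $K=J$ and $I=\{2,5\}$, gives
$\theta_2\theta_5\theta_3L=0$, because the quadratic class $\eu$ kills
$\pi_J\theta_3L$. So $\theta_{x_0^{-1}}L=0$. For $x=x_0s_4$, a non-zero map
$\theta_xL\to L$ has degree $2$ by (III). But $\ell(x)=9$, so its degree is
odd. In both cases $\delta(x)=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{t1}.

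\section{Application to a question of Mazorchuk}\label{s8}

In \cite[Section~4]{Ma} it is asked whether
$\Hom(L(w_J),\theta_xL(w_J))\neq0$ forces $x\in W_J$. It is shown there that
this holds for $|J|=1$, and it clearly holds if $J$ is a component of $B$.
For connected $J$ there are no other cases.

\begin{corollary}
Let $J$ be connected, with $|J|\geq2$, and not a component of $B$. Then
$\Hom(L(w_J),\theta_xL(w_J))\neq0$ for some $x\notin W_J$.
\end{corollary}

\begin{proof}
Choose $t\in J$ with neighbors $r\in J$ and $s\notin J$, and put
$x=s_ts_rs_ss_t$. Then $\theta_x=\theta_t\theta_r\theta_s\theta_t$, so the
space in question is $\mathrm{End}(\On_{\{r,s\}}\theta_tL(w_J))$. On $\pi_J$,
the Euler class for $K=J$ and $I=\{r,s\}$ is a non-zero multiple of the
fundamental class of $t$. It does not kill
$\pi_J\On_{\{r\}}\theta_tL(w_J)$. The claim follows from Lemma~\ref{lwall}.
\end{proof}

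\end{document}
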